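\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\stmt}[1]{\par\bigskip\noindent\textsc{#1:}}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1}}
\newcommand{\gap}{\par\bigskip}
\newcommand{\done}{~$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Sup}{\mathsf{S}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\pg}{\mathsf{p}^{\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\langle #1\rangle}
\newcommand{\vs}{\varsigma}

\title{\textsc{Endogenous shareholding auctions\\ for heterogeneous objects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mackenzie and Trudeau (2026) characterize the efficient, strategy-proof, envy-free, and voluntary auctions when identical objects are produced at convex cost for bidders with unit demand. We solve this problem for any finite number of object types and any cost function. The first three axioms are compatible exactly when costs are anonymous and M-convex. They then characterize the auctions that add to VCG a subsidy that is a monotone and nonexpansive function of the bidder's vector of Groves prices. Voluntary participation amounts to a normalization and one inequality for each production plan. We also determine when profit can be shared at all, describe the bidder-optimal auctions, and bound the profit that the designer must keep.
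\end{abstract}

\section{Introduction}

\subsection{Overview}

Products come in varieties. A housing authority chooses how many flats to build, but it also chooses where to build them and how large to make them, and households rank these options differently. Mackenzie and Trudeau (2026) discovered that a designer who produces after collecting bids can return profit to the bidders while respecting efficiency, strategy-proofness, no-envy, and voluntary participation. Their main results (Theorems~2 and~3 of that paper) list all the ways of doing so, provided that the objects are identical and costs are convex. For identical objects, Mackenzie and Trudeau (2023) had already shown that no other cost functions admit an envy-free Groves mechanism.

In this article we drop both provisos. There are finitely many object types, and the cost of an assignment is arbitrary: it may be infinite, and it may depend on who receives what. Bidders have unit demand and quasi-linear preferences, and the axioms are unchanged.

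First, we find that efficiency, strategy-proofness, and no-envy are compatible if and only if costs are {\it substitutable}, meaning anonymous and M-convex (Theorem~1). M-convexity (Murota, 2003) is the multi-unit form of the gross substitutes condition of Kelso and Crawford (1982). Conditions of this kind are known to be necessary for guaranteeing competitive equilibria (Gul and Stacchetti, 1999; Baldwin and Klemperer, 2019) and for implementing them in dominant strategies (Bando, Imamura, and Kazumura, 2025). Our axioms do not ask the producer to maximize profit at any price, and the new point is that they force competitive prices to exist anyway.

Second, we describe all mechanisms that satisfy these three axioms (Theorem~2). Each bidder faces a vector of Groves prices and receives a subsidy that depends only on this vector. The subsidy is non-decreasing in each price, and it rises by at most a dollar when all prices rise by a dollar. For a fixed stock of distinct objects, it is classical that VCG is envy-free (Leonard, 1983), and fair strategy-proof rules have been constructed by Sun and Yang (2003) and characterized by Svensson (2004, 2009). Related work without production includes P\'apai (2003), Ohseto (2006), Tierney (2019), and Kazumura, Mishra, and Serizawa (2026). Our contribution concerns production, which is what makes profit-sharing possible. The plan of proving an invariance lemma and then bounding slopes is due to Mackenzie and Trudeau (2026), whose terminology we keep. Our proof of invariance replaces their case analysis with a short continuity argument that works in every dimension.

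Third, we add voluntary participation and obtain the {\it endogenous shareholding auctions} for heterogeneous objects (Theorem~3). Each outcome of such an auction is a competitive equilibrium in which the bidders own equal shares of the firm. We give an exact condition on costs for this class to contain anything besides VCG (Theorem~4).

Finally, we ask how well the bidders can do. We characterize the auctions that are undominated for them (Theorem~5). If marginal costs rise in steps of at most $\Delta$, then one auction leaves the designer at most $\Delta$ per bidder at every profile, and in general this bound cannot be lowered below $\Delta/4$ (Theorem~6). Unit demand, which we retain, cannot simply be dropped as well (Theorem~7).

\subsection{Applications}

\noindent\textsc{Example 1.} {\it Public housing.} Let the types be building sites. Suppose that total cost is a sum of convex functions of the number of flats at each site, in each district, and overall. Costs with this nested form are M-convex (Murota, 2003, Section~6.3), so our auctions are available. Suppose instead that there are small and large flats, that a large flat uses twice as much land, and that cost is the square of land use, $(q_1+2q_2)^2$. This function is convex, but it is not substitutable. Building two small flats costs $4$, as does building one large flat, while moving a small flat from the first plan to the second raises the combined cost from $8$ to $1+9$. By Theorem~1, every efficient and strategy-proof mechanism then sometimes creates envy.

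\gap\noindent\textsc{Example 2.} {\it Voluntary separation.} Let the types be retirement dates. If the employer's benefit from the departures at each date is concave in their number, and if benefits add across dates, then costs are substitutable. Theorem~3 lists every way to share these benefits with the employees that is consistent with the four axioms.

\section{Description of the auctions}

We illustrate the class with three consumers and two object types. For each type, the first unit is free, the second costs $6$, and a third cannot be produced.

The {\it Groves price} of a type for a consumer is the surplus that everybody else loses when he takes that type instead of nothing. As the reports of his peers vary, his vector of Groves prices ranges over a square with two rays attached,
\[
\PP=[0,6]^2\ \cup\ \big([6,\infty)\times\{0\}\big)\ \cup\ \big(\{0\}\times[6,\infty)\big).
\]
For identical objects the corresponding set is an interval, but here it is not even convex. One endogenous shareholding auction lets each consumer buy at his Groves prices $p$ and pays him the subsidy
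\[
\vs(p)=\min\big\{6,\ \max\{0,\ p_1-6,\ p_2-6\}\big\}.
\]

Suppose that the valuations are $(20,0)$, $(10,0)$, and $(0,5)$. The first two consumers face prices $(6,5)$, receive no subsidy, and pay $6$ each for type~$1$. The third faces prices $(10,0)$, takes type~$2$, and receives $4$. The producer keeps $2$, whereas under VCG he would keep $6$. Although the consumers face different prices, the outcome is a competitive equilibrium. At the market prices $(10,0)$ the firm earns $14$, and each consumer holds a share of $\frac27$ and collects a dividend of $4$.

\section{Model}

\subsection{Environments}

There is a set $N$ of $n\geq2$ {\it consumers}, and there is one {\it producer}. The set of {\it types} is $K=\{0,1,\dots,m\}$, where $0$ stands for receiving nothing. In $\R^K$, we write $e_k$ for a unit vector, $\one_A$ for the indicator of $A\subseteq K$, $\one$ for $\one_K$, and $x(A)$ for $\sum_{k\in A}x_k$. Coordinatewise minimum and maximum are denoted by $\wedge$ and $\vee$.

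\stmt{Definition} An {\it assignment} is a list $a\in K^N$. An {\it environment} consists of $N$, $K$, and a {\it cost function} $\C:K^N\to\R\cup\{\infty\}$. An assignment is {\it feasible} if its cost is finite, and we require that each type occur in some feasible assignment. The environment {\it allows shutdown} if $\C(0,\dots,0)=0$.

\gap The requirement only discards types that can never be produced. We need shutdown only when we discuss voluntary participation. Until then, type $0$ may be any reference object, so mandatory consumption is covered as well.

The {\it plan} of an assignment $a$ is $q(a)\equiv\sum_{i\in N}e_{a_i}$, which counts the recipients of each type, including type $0$. Costs are {\it anonymous} if $\C(a)$ depends only on $q(a)$. In that case we also write $\C(q)$ and speak of feasible plans.

\stmt{Definition} Costs are {\it substitutable} if they are anonymous and {\it M-convex}: for all feasible plans $q,q'$ and each $k$ with $q_k>q'_k$, there is $l$ with $q_l<q'_l$ such that
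\[
\C(q-e_k+e_l)+\C(q'+e_k-e_l)\leq\C(q)+\C(q').
\]
When $m=1$, M-convexity says that marginal costs are non-decreasing.

\subsection{Surplus, mechanisms, and axioms}

A {\it valuation} is a member of $\V\equiv\{x\in\R^K\mid x_0=0\}$. Each $x\in\R^K$ has the {\it normalization} $\nm{x}\equiv x-x_0\one\in\V$. A consumer with valuation $v_i$ who receives type $k$ and transfer $t_i$ has utility $v_i(k)+t_i$. At the profile $v\in\V^N$, the {\it total surplus} of $a$ is $\TS_v(a)\equiv\sum_iv_i(a_i)-\C(a)$. Its maximum is $\TS^*(v)$, and its maximizers are {\it efficient at $v$}.

\stmt{Definition} A {\it mechanism} $(\tau,\alpha)$ selects at each profile $v$ transfers $\tau(v)\in\R^N$ and a feasible assignment $\alpha(v)$. Write $U_i(v)\equiv v_i(\alpha_i(v))+\tau_i(v)$, and call $-\sum_i\tau_i(v)-\C(\alpha(v))$ the {\it producer surplus}. The mechanism is
\begin{itemize}
\item {\it efficient} if $\alpha(v)$ is always efficient at $v$;
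\item {\it strategy-proof} if $U_i(v)\geq v_i(\alpha_i(v_i',v_{-i}))+\tau_i(v'_i,v_{-i})$ for all $v$, $i$, and $v_i'$;
\item {\it envy-free} if $U_i(v)\geq v_i(\alpha_j(v))+\tau_j(v)$ for all $v$, $i$, and $j$; and
\item {\it voluntary} if each $U_i(v)$ and the producer surplus are always non-negative.
\end{itemize}

\section{Preliminary lemmas}

This section collects our tools. The Price Lemma and the Regularity Lemma are proved in Appendix~A.

\subsection{Complete information}

A {\it price list} is a vector $x\in\R^K$; its coordinate $x_0$ is the charge for receiving nothing. Define
\[
\pi(x)\equiv\max_a\,[x\cdot q(a)-\C(a)],\qquad u(v_i,x)\equiv\max_{k\in K}\,[v_i(k)-x_k].
\]
The {\it supply set} $Y(x)$ consists of the plans of the assignments that attain $\pi(x)$, and the {\it demand set} $D(v_i,x)$ consists of the types that attain $u(v_i,x)$. We say that $x$ {\it supports} $a$ at $v$ if $a$ attains $\pi(x)$ and $a_i\in D(v_i,x)$ for each $i$. We say that $x$ is {\it competitive at $v$} if it supports some assignment. Let
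\[
L_v(x)\equiv\pi(x)+\sum_{i\in N}u(v_i,x).
\]
Then $\TS_v(a)\leq L_v(x)$, with equality exactly when $x$ supports $a$. Hence $x$ is competitive if and only if $L_v(x)=\TS^*(v)$, and in that case $x$ minimizes $L_v$ and supports every efficient assignment. Adding a multiple of $\one$ to $x$ changes neither $Y$, nor $D$, nor $L_v$.

A finite nonempty set $Z\subseteq\Z^K$ is {\it M-convex} if it contains every integer point of its convex hull and every edge of that hull is parallel to some $e_k-e_l$.\footnote{Equivalently, $Z$ is the set of integer points of an integral base polytope. See Murota (2003, Chapter~4), and see Fujishige (2005, Section~17) for Tomizawa's description of base polyhedra by their edge directions.} For instance, $\{e_k\mid k\in B\}$ is M-convex for each nonempty $B\subseteq K$. We use three known facts.

\stmt{Substitutes Lemma} (Murota, 2003, Chapter~4 and Theorems~6.30, 6.45, and~8.4.)
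\begin{itemize}
\item[(i)] Negatives and Minkowski sums of M-convex sets are M-convex. The members of an M-convex set $Z$ have a common coordinate sum, and an integer vector $z$ with that sum belongs to $Z$ if $z(A)\leq\max_{z'\in Z}z'(A)$ for each $A\subseteq K$.
\item[(ii)] Anonymous costs are substitutable if and only if each $Y(x)$ is M-convex.
\item[(iii)] If costs are substitutable, then $\pi(x\wedge y)+\pi(x\vee y)\leq\pi(x)+\pi(y)$ for all $x,y$.
\end{itemize}

\stmt{Definition} The {\it peer surplus} of $a$ for consumer $i$ is $\sum_{j\neq i}v_j(a_j)-\C(a)$. Let $G_i(k\mid v_{-i})$ be its maximum subject to $a_i=k$. If these maxima are all finite, then the {\it Groves price} $\pg(v_{-i})\in\V$ has coordinates
\[
\pg_k(v_{-i})\equiv G_i(0\mid v_{-i})-G_i(k\mid v_{-i}).
\]
A price $p\in\V$ {\it clears} $v_{-i}$ if, for each $k\in K$, some assignment attaining $\pi(p)$ gives $k$ to $i$ and gives a member of $D(v_j,p)$ to each peer $j$. The {\it Groves price set} is
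\[
\PP\equiv\{p\in\V\mid\text{for each }k\in K\text{ there is }q\in Y(p)\text{ with }q_k>0\},
\]
and $\PP^+\equiv\{x\in\R^K\mid\nm{x}\in\PP\}$.

\gap The next lemma adapts familiar facts about the lattice of competitive prices (Gul and Stacchetti, 1999) and its relation to VCG payments (Leonard, 1983).

\stmt{Price Lemma} Let costs be substitutable, and let $v\in\V^N$ and $i\in N$.
\begin{itemize}
\item[(i)] The Groves price $\pg(v_{-i})$ is the unique price that clears $v_{-i}$.
\item[(ii)] The Groves price $\pg(v_{-i})$ is competitive at $v$. If $x$ is competitive and $a$ is efficient at $v$, then $x-\pg(v_{-i})$ attains its largest value at coordinate $a_i$.
\item[(iii)] The competitive price lists at $v$ are closed under $\wedge$, and so is $\PP^+$.
\item[(iv)] Every Groves price lies in $\PP$. Each $p\in\PP$ is the Groves price of a consumer whose peers all report $p$.
\end{itemize}

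\subsection{Incomplete information}

Because $\V$ is convex, the theorem of Holmstr\"om (1979) applies: an efficient mechanism is strategy-proof if and only if there are functions $h_i$ such that
\begin{equation}\label{groves}
U_i(v)=\TS^*(v)-h_i(v_{-i})\quad\text{for all $v$ and $i$.}
\end{equation}
Suppose that Groves prices are defined. Then $\TS^*(v)=G_i(0\mid v_{-i})+u(v_i,\pg(v_{-i}))$, and each efficient assignment gives $i$ a member of $D(v_i,\pg(v_{-i}))$. So (\ref{groves}) can be rewritten as
\begin{equation}\label{budget}
\tau_i(v)=\sigma_i(v_{-i})-\pg_{\alpha_i(v)}(v_{-i}),\qquad\text{where }\sigma_i\equiv G_i(0\mid\cdot)-h_i.
\end{equation}
We call $\sigma_i$ the {\it subsidy function} of $i$. Incentives leave it arbitrary, but no-envy makes it continuous and makes tie-breaking irrelevant.

\stmt{Regularity Lemma} In any environment, let a mechanism be efficient, strategy-proof, and envy-free. Then each $h_i$ is continuous. Moreover, for each $v$, {\it every} assignment $a$ that is efficient at $v$, and all $i,j\in N$,
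\begin{equation}\label{envy}
U_i(v)\geq U_j(v)+v_i(a_j)-v_j(a_j).
\end{equation}

\section{Main results}

Appendices~B, C, and~D contain the proofs for Section~5.1, Section~5.2, and Sections~5.3--5.4.

\subsection{Endogenous subsidy auctions}

We begin by settling when the first three axioms can be met.

\stmt{Theorem 1} In any environment, the following are equivalent:
\begin{itemize}
\item[(i)] some mechanism is efficient, strategy-proof, and envy-free;
\item[(ii)] every profile has a competitive price list; and
\item[(iii)] costs are substitutable.
\end{itemize}

\gap A subsidy function has $m(n-1)$ real arguments. Our axioms allow it to depend on these only through the $m$ Groves prices.

\stmt{Invariance Lemma} Let costs be substitutable, and let a mechanism be efficient, strategy-proof, and envy-free. There is a function $\vs:\PP\to\R$ such that $\sigma_i(v_{-i})=\vs(\pg(v_{-i}))$ for all $i$ and $v_{-i}$.

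\stmt{Definition} For $p,p'\in\V$, let $\delta(p,p')\equiv\max_{k\in K}(p_k-p'_k)$. This is non-negative because of coordinate $0$, and it satisfies the triangle inequality. A {\it subsidy surface} is a function $\vs:\PP\to\R$ such that
\[
\vs(p)-\vs(p')\leq\delta(p,p')\quad\text{for all }p,p'\in\PP.
\]
When costs are substitutable, an {\it endogenous subsidy auction} is an efficient mechanism such that, for some subsidy surface $\vs$,
\[
\tau_i(v)=\vs(\pg(v_{-i}))-\pg_{\alpha_i(v)}(v_{-i})\quad\text{for all $v$ and $i$.}
\]
It is a {\it VCG mechanism} if $\vs=0$. An outcome $(t,a)$ is an {\it equal subsidy equilibrium} at $v$ with subsidy $s\in\R$ and price $p\in\V$ if $p$ supports $a$ and $t_i=s-p_{a_i}$ for each $i$.

\gap By the Price Lemma, an auction determines its surface. When $m=1$, a subsidy surface is a curve with slopes in $[0,1]$, as in Mackenzie and Trudeau (2026).

\stmt{Theorem 2} In any environment, a mechanism is efficient, strategy-proof, and envy-free if and only if costs are substitutable and the mechanism is an endogenous subsidy auction. Its outcome at $v$ is then an equal subsidy equilibrium with subsidy $\max_i\vs(\pg(v_{-i}))$.

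\subsection{Endogenous shareholding auctions}

The definitions in this section and the next assume that costs are substitutable and that shutdown is allowed. In place of a supply curve, we use the marginal costs of serving one consumer when the objects of his peers are held fixed.

\stmt{Definition} A {\it peer plan} is a vector $r\in\Z_+^K$ such that $r+e_0$ is a feasible plan. Its {\it marginal cost vector} $\Sup(r)$ has coordinates
\[
\Sup_k(r)\equiv\C(r+e_k)-\C(r+e_0)\in\R\cup\{\infty\}.
\]
The vector of first-unit costs is $c\equiv\Sup((n-1)e_0)$. The {\it guaranteed profit} of a feasible plan $q$ is
\[
\mu(q)\equiv\sum_{k:\,q_k>0}q_k\,\Sup_k(q-e_k)-\C(q).
\]
For a subsidy surface $\vs$ and a peer plan $r$, let $\vs^+(r)\equiv\sup\{\vs(p)\mid p\in\PP,\ p\leq\Sup(r)\}$.

\gap Thus $\mu(q)$ is the profit when each object is sold at its marginal cost.\footnote{Non-negativity of this quantity is the weak substitutes condition that Bikhchandani and Mishra (2026) show to be equivalent to the voluntary participation of firms in VCG.} We define $\delta(p,\Sup(r))$ by the same formula as before, so that infinite coordinates drop out of the maximum. Let $p^{r,M}$ be the Groves price of a consumer when, for each $k$, exactly $r_k$ of his peers report $\nm{Me_k}$.

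\stmt{Supply Lemma} Let costs be substitutable and allow shutdown.
\begin{itemize}
\item[(i)] If $q$ is feasible and $q_k>0$, then $q-e_k$ is a peer plan. If peer plans $r,r'$ satisfy $r_k\leq r'_k$ for each $k\neq0$, then $\Sup(r)\leq\Sup(r')$.
\item[(ii)] Each feasible $q$ has $\mu(q)\geq0$ and $\C(q)\geq c\cdot q$. If either holds with equality, then both do, and $\Sup_k(q-e_k)=c_k$ whenever $q_k>0$.
\item[(iii)] For each subsidy surface $\vs$ and each peer plan $r$, we have $\vs(p^{r,M})\to\vs^+(r)$ as $M\to\infty$, and
\begin{equation}\label{cone}
\vs(p)\leq\vs^+(r)+\delta(p,\Sup(r))\quad\text{for each }p\in\PP.
\end{equation}
If $\Sup(r)$ is finite, then it equals $p^{r,M}$ for large $M$, so that $\vs^+(r)=\vs(\Sup(r))$.
\item[(iv)] The vector $c$ is the least element of $\PP$.
\end{itemize}

\stmt{Definition} A subsidy surface $\vs$ is {\it funded} if
\begin{itemize}
\item[{$[\mathcal F_1]$}] $\vs(c)=0$; and
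\item[{$[\mathcal F_2]$}] $\sum_{k:\,q_k>0}q_k\,\vs^+(q-e_k)\leq\mu(q)$ for each feasible plan $q$.
\end{itemize}
An {\it endogenous shareholding auction} is an endogenous subsidy auction with a funded surface. An {\it equal shareholding equilibrium} is an equal subsidy equilibrium whose subsidy $s$ and price $p$ satisfy $s=\theta\,\pi(p)$ for some $\theta\in[0,\frac1n]$.

\stmt{Theorem 3} In any environment that allows shutdown, a mechanism is efficient, strategy-proof, envy-free, and voluntary if and only if costs are substitutable and the mechanism is an endogenous shareholding auction. Each of its outcomes is then an equal shareholding equilibrium.

\gap The zero surface is funded because $\mu\geq0$. To see when it is the only funded surface, say that a peer plan $r$ has {\it constant returns} if $\C(r+e_0)=c\cdot r$.

\stmt{Theorem 4} Let costs be substitutable and allow shutdown. Every endogenous shareholding auction is a VCG mechanism if and only if, for each peer plan $r$, there is a peer plan $r'$ with constant returns such that $\Sup(r)\leq\Sup(r')$.

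\gap When $m=1$, the condition says that there are at most two distinct values among the first $n$ marginal costs, which is the threshold noted by Mackenzie and Trudeau (2026). For any $m$, it holds when objects come from a fixed stock, since then all peer plans have constant returns. Variety without production therefore permits no profit-sharing.

\subsection{Prior-free optimization}

Funded surfaces are non-negative, so VCG is the producer's favorite at every profile. We turn to the consumers.

\stmt{Definition} An endogenous shareholding auction is {\it consumer-optimal} if no other one gives every consumer at least as much utility at every profile, and gives some consumer more at some profile. Given a funded surface $\vs$, a peer plan is {\it binding} if it equals $q-e_k$, where $q_k>0$ and $[\mathcal F_2]$ holds with equality at $q$. The surface is {\it valvular} if
\[
\vs(p)=\min_{r\text{ binding}}\big[\vs^+(r)+\delta(p,\Sup(r))\big]\quad\text{for each }p\in\PP.
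\]

\gap The peer plan $(n-1)e_0$ is always binding. The right side is an asymmetric version of the extension formula of McShane (1934). It shows that a valvular surface is piecewise linear and is determined by finitely many numbers. The surface in Section~2 is an example.

\stmt{Theorem 5} Let costs be substitutable and allow shutdown. An endogenous shareholding auction is consumer-optimal exactly when its surface is valvular. Every funded surface lies weakly below a valvular one.

\gap When marginal costs rise in small steps, little of the profit has to stay with the producer.

\stmt{Theorem 6} Let costs be finite and substitutable, and allow shutdown. Let $\Delta\geq0$ satisfy $\Sup_l(r-e_0+e_l)\leq\Sup_l(r)+\Delta$ for each $l\neq0$ and each peer plan $r$ with $r_0>0$. Then
\[
\vs(p)=\max\{0,\ \pi(p)/n-\Delta\}
\]
is a funded subsidy surface, and its auctions never leave a producer surplus above $n\Delta$. Conversely, if $n$ is even, $m=1$, and the marginal costs are $\Delta,2\Delta,\dots,n\Delta$, then every endogenous shareholding auction leaves a producer surplus of at least $n\Delta/4$ at some profile.

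\gap The upper bound does not depend on the number of types. For comparison, in the environment of the converse, the producer surplus under VCG reaches $n(n-1)\Delta/2$.

\subsection{Multi-unit demand}

If consumers may have arbitrary valuations over finitely many packages, then each package can be treated as a type, and Theorems~1 to~3 apply as they stand. We do not classify mechanisms on restricted multi-unit domains. However, the four axioms already conflict on a very small one. Cohen et al.\ (2010) prove a similar impossibility for a fixed stock when payments to bidders are forbidden.

\stmt{Theorem 7} Suppose that consumers can receive any package of objects. Suppose that cost depends on total production, is non-negative, is zero when nothing is produced, and is finite at only finitely many production vectors, one of which has at least two objects. If for each $M\geq0$ the domain contains the valuations ``$M$ per object'' and ``$M$ for any nonempty package,'' then no mechanism is efficient, strategy-proof, envy-free, and voluntary.

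\section{Proof sketches}

Two arguments carry most of the weight, and both move valuations along straight lines toward a Groves price.

For Theorem~1, let a consumer report his own Groves price $p$. Then for every type, some efficient assignment gives him that type. By the Regularity Lemma, no-envy applies to all of these assignments, and this forces each peer to receive something that he demands at $p$. Now move the peers' valuations toward $p$, so that it becomes cheap to give them something else. If the producer were not maximizing profit at $p$, then at some point an efficient assignment would do just that, which we have ruled out. So $p$ is competitive.

For the Invariance Lemma, note that moving a valuation toward $p$ does not change its demand set at $p$, so it does not change the Groves price either. Two consumers with the same Groves price and the same demand set must have equal subsidies. The subsidy is therefore constant along the line, and by continuity it is constant up to $p$ itself. To compare subsidies at different prices, we cannot use straight lines, since $\PP$ need not be convex. We instead use the paths $t\mapsto(x+t\one)\wedge y$, which stay in $\PP^+$.

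\section*{Appendix A: Proofs for Section 4}

\noindent\textsc{Proof of Price Lemma:} Since costs are anonymous and each type occurs in a feasible assignment, each $G(k)\equiv G_i(k\mid v_{-i})$ is finite. Let $\Phi(x)\equiv\pi(x)+\sum_{j\neq i}u(v_j,x)$. For each $x$ and each $k$,
\begin{equation}\label{dual}
G(k)\leq\Phi(x)-x_k,
\end{equation}
with equality if and only if some assignment attaining $\pi(x)$ gives $k$ to $i$ and a demanded type to each peer.

\step{Part (i).} If $p$ clears $v_{-i}$, then $G(k)=\Phi(p)-p_k$ for each $k$, so $p$ is the Groves price. It remains to find a price that clears.

Let $b\equiv\one/|K|$. The function $\Phi(x)-b\cdot x$ is a maximum of finitely many affine functions, and it is bounded below by the average of (\ref{dual}) over $k$. It therefore has a minimizer $p$. Since the function is invariant to adding multiples of $\one$, we may take $p\in\V$. Thus $b$ lies in the subdifferential of $\Phi$ at $p$, which is the convex hull of
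\[
Z\equiv Y(p)-\sum_{j\neq i}\{e_l\mid l\in D(v_j,p)\}.
\]
By the Substitutes Lemma, $Z$ is M-convex, and its coordinate sum is $1$. For nonempty $A\subseteq K$, the integer $\max_{z\in Z}z(A)$ is at least $b(A)>0$, so it is at least $1$. By the same lemma, $Z$ contains every $e_k$. As costs are anonymous, this says that $p$ clears $v_{-i}$.

\step{Part (ii).} Let $p$ be the Groves price. By Part~(i),
\[
\TS^*(v)=\max_k\,[v_i(k)+G(k)]=u(v_i,p)+\Phi(p)=L_v(p),
\]
so $p$ is competitive. If $x$ is competitive and $a$ is efficient, then $x$ supports $a$, so (\ref{dual}) holds with equality at $k=a_i$. Hence $a_i$ maximizes $x_k+G(k)=x_k-p_k+G(0)$.

\step{Part (iii).} We have $u(v_j,x\wedge y)=\max\{u(v_j,x),u(v_j,y)\}$, while $u(v_j,x\vee y)$ is at most the minimum of these two numbers. So $L_v$ is a sum of submodular functions, and its minimizers are closed under $\wedge$. By Part~(ii), these minimizers are the competitive price lists.

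Next, some $q\in Y(x)$ has $q_k>0$ if and only if $\pi(x+\varepsilon e_k)>\pi(x)$ for all $\varepsilon>0$. Let $x,y\in\PP^+$, let $z=x\wedge y$, and let $k\in K$; say $z_k=x_k$. Submodularity, applied to $z+\varepsilon e_k$ and $x$, gives
\[
\pi(z+\varepsilon e_k)-\pi(z)\geq\pi(x+\varepsilon e_k)-\pi(x)>0.
\]
Hence $z\in\PP^+$.

\step{Part (iv).} A price that clears a peer profile belongs to $\PP$ by definition. If $p\in\PP$ and all peers report $p$, then they demand every type at $p$, so $p$ clears their profile.\done

\stmt{Proof of Regularity Lemma} For $a=\alpha(v)$, inequality (\ref{envy}) restates no-envy. Fix distinct $i,j$ and the reports of all other consumers, and regard $h_i$ as a function of $v_j$ and $h_j$ as a function of $v_i$. At $(v_i,v_j)=(w,w')$, we have $U_i-U_j=h_j(w)-h_i(w')$. No-envy in both directions therefore gives
\[
|h_j(w)-h_i(w')|\leq\|w-w'\|_\infty.
\]
Taking $w=w'$ shows that the two functions coincide, and then the display shows that $h_i$ is $1$-Lipschitz in $v_j$. This holds for each peer $j$, so $h_i$ and $U_i$ are continuous.

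Now let $a$ be efficient at $v$. For each $\varepsilon>0$, it is the only efficient assignment at the profile $(\nm{v_j+\varepsilon e_{a_j}})_{j\in N}$. The mechanism selects it there, so (\ref{envy}) holds there. Let $\varepsilon\to0$.\done

\section*{Appendix B: Proofs for Section 5.1}

We first record the sufficiency argument, which both theorems use.

\stmt{Market Lemma} Let costs be substitutable. Consider an endogenous subsidy auction and a profile $v$, and define
\[
p^i\equiv\pg(v_{-i}),\qquad x^i\equiv p^i-\vs(p^i)\one,\qquad y\equiv\bigwedge_{i\in N}x^i.
\]
Then $y$ supports $a=\alpha(v)$, and each consumer $i$ pays $y_{a_i}$. Consequently, the outcome is an equal subsidy equilibrium with price $\nm{y}$ and subsidy $-y_0=\max_i\vs(p^i)$, and the auction is efficient, strategy-proof, and envy-free.

\stmt{Proof} By the Price Lemma, each $x^i$ is competitive, so $y$ is competitive and supports $a$. Consumer $i$ pays $x^i_{a_i}$. For each $j$, Part~(ii) of that lemma gives $p^j_{a_i}-p^i_{a_i}=\delta(p^j,p^i)$, so
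\[
x^j_{a_i}-x^i_{a_i}=\delta(p^j,p^i)-[\vs(p^j)-\vs(p^i)]\geq0.
\]
Hence $x^i_{a_i}=y_{a_i}$. All consumers thus choose optimally from one price list, so there is no envy. The transfers have the form (\ref{budget}), so the auction is strategy-proof.\done

\stmt{Proof of Theorem 1} The Market Lemma with $\vs=0$ shows that (iii) implies (i).

\par\medskip\noindent[(i)$\Rightarrow$(ii)] Take a mechanism with the three properties.

\step{Step 1:} Each consumer receives each type in some feasible assignment, so Groves prices are defined.

Suppose that $i$ can never receive $k$, and let $j$ be a consumer who can. Let $i$ report $\nm{2Me_k}$, let $j$ report $\nm{Me_k}$, and let the others report zero. For large $M$, the selected assignment $a$ has $a_j=k\neq a_i$. Adding the two no-envy inequalities for $i$ and $j$ gives $v_j(a_j)-v_j(a_i)\geq v_i(a_j)-v_i(a_i)$. This reads $M\geq2M$, which is false.

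\step{Step 2:} Let $p=\pg(v_{-i})$. If an assignment $a$ attains $G_i(a_i\mid v_{-i})$, then $a_j\in D(v_j,p)$ for each $j\neq i$.

Let $i$ report $v_i=p$. Since $p_k+G_i(k\mid v_{-i})$ does not depend on $k$, the assignment $a$ is efficient, and for each $l\in K$ some efficient assignment gives $l$ to $i$. Apply (\ref{envy}) to $a$, and apply it to the latter assignment with $i$ and $j$ interchanged:
\[
U_i(v)\geq U_j(v)+p_{a_j}-v_j(a_j),\qquad U_j(v)\geq U_i(v)+v_j(l)-p_l.
\]
Adding these gives $v_j(a_j)-p_{a_j}\geq v_j(l)-p_l$.

\step{Step 3:} For each $v$ and each $i$, the price $p=\pg(v_{-i})$ is competitive at $v$.

Let $\bar u\equiv\sum_{j\neq i}u(v_j,p)$. For each feasible $a$, define
\[
\Pi(a)\equiv p\cdot q(a)-\C(a),\qquad\ell(a)\equiv\bar u-\sum_{j\neq i}[v_j(a_j)-p_{a_j}]\geq0.
\]
Note that $\ell(a)=0$ exactly when each peer receives a type that he demands at $p$. For $t\in(0,1]$, let $v^t_j\equiv p+t(v_j-p)$, which has the same demand set at $p$ as $v_j$. Then
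\begin{equation}\label{shrink}
G_i(k\mid v^t_{-i})=t\bar u-p_k+g_k(t),\qquad\text{where }g_k(t)\equiv\max_{a:\,a_i=k}[\Pi(a)-t\,\ell(a)].
\end{equation}
So $v^t_{-i}$ has Groves price $p$ if and only if $g_k(t)$ does not depend on $k$. This is the case at $t=1$; call the common value $g$. By Step~2, for each $k$ there is an assignment with $a_i=k$, $\ell(a)=0$, and $\Pi(a)=g$. Hence $\pi(p)\geq g$, and $g_k(t)\geq g$ for all $k$ and $t$.

Suppose that $\pi(p)>g$. Each $a$ with $\Pi(a)>g$ has $\ell(a)\geq\Pi(a)-g>0$, so
\[
t^*\equiv\max_{a:\,\Pi(a)>g}\frac{\Pi(a)-g}{\ell(a)}\in(0,1].
\]
Let $a^*$ be a maximizer. Every feasible $a$ satisfies $\Pi(a)-t^*\ell(a)\leq g$, with equality for $a^*$. Hence $g_k(t^*)=g$ for each $k$, so $v^{t^*}_{-i}$ has Groves price $p$, and $a^*$ attains $G_i(a^*_i\mid v^{t^*}_{-i})$. Since $\ell(a^*)>0$, this contradicts Step~2 for $v^{t^*}_{-i}$.

Thus $\pi(p)=g$. By (\ref{shrink}) at $t=1$, we have $\TS^*(v)=\max_k[v_i(k)+\bar u-p_k+\pi(p)]=L_v(p)$.

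\par\medskip\noindent[(ii)$\Rightarrow$(iii)] By hypothesis, $\TS^*(v)=\min_xL_v(x)$ for each $v$.

\step{Step 4:} Costs are anonymous.

Extend $\TS^*$ and $L_v$ to profiles in $(\R^K)^N$ by the same formulas. The identity above persists, since adding a constant to a valuation adds it to both sides. Its right side is unchanged when the valuations are permuted, so the same is true of $\TS^*$. For each assignment $a$, feasible or not,
\[
nM-\TS^*\big((Me_{a_j})_{j\in N}\big)=\min_b\big[\C(b)+M\cdot|\{j\mid b_j\neq a_j\}|\big]\longrightarrow\C(a)\quad\text{as }M\to\infty.
\]
Hence $\C(a)$ is unchanged when $a$ is permuted.

\step{Step 5:} Let $x\in\R^K$, and let $B_j\subseteq K$ be nonempty for each $j$. If $\operatorname{conv}Y(x)$ meets $\sum_j\operatorname{conv}\{e_k\mid k\in B_j\}$, then there is $b\in\prod_jB_j$ with $q(b)\in Y(x)$.

Let $v_j=\nm{x+\one_{B_j}}$, so that $D(v_j,x)=B_j$. The hypothesis says that zero is a subgradient of the convex function $L_v$ at $x$. So $x$ minimizes $L_v$ and is therefore competitive. Take any assignment $b$ that it supports.

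\step{Step 6:} Each $Y(x)$ is M-convex.

An integer point of $\operatorname{conv}Y(x)$ is the plan of some assignment $a$. Step~5 with $B_j=\{a_j\}$ shows that it belongs to $Y(x)$.

Let $E$ be an edge of $\operatorname{conv}Y(x)$. Moving $x$ slightly in a direction that exposes $E$ gives $x'$ with $Y(x')=Y(x)\cap E$. Let $q,q'$ be consecutive points of $Y(x')$ along $E$, and let $A\equiv\{k\mid q_k>q'_k\}$. Choose assignments $a,a'$ with these plans that agree for $\sum_k\min\{q_k,q'_k\}$ consumers, and let $J$ be the set of remaining consumers. For each $j\in J$, we have $a_j\in A$ and $a'_j\notin A$.

Suppose that $J$ contains distinct consumers $i$ and $j$. Let $B_i=\{a_i,a_j\}$, let $B_j=\{a'_i,a'_j\}$, and let $B_h=\{a_h,a'_h\}$ for every other consumer $h$. The point $(q+q')/2$ lies in both sets named in Step~5 for $x'$, so there is $b\in\prod_hB_h$ with $q(b)\in Y(x')$. Now $b$ agrees with $a$ and $a'$ outside $J$, while $b_i\in A$ and $b_j\notin A$. So the number of consumers to whom $b$ gives a type in $A$ is strictly between $q'(A)$ and $q(A)$. This places $q(b)$ strictly between $q$ and $q'$ on $E$, a contradiction. Hence $|J|=1$, and $q-q'$ has the form $e_k-e_l$.

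By the Substitutes Lemma, costs are substitutable.\done

\stmt{Proof of Invariance Lemma} Let $p=\pg(v_{-i})$, let $j$ be a peer of $i$, and let $z$ list the reports of the other $n-2$ consumers. For $t\in[0,1]$, let $w^t\equiv p+t(v_j-p)$. The set $D(w^t,p)$ equals $D(v_j,p)$ if $t>0$, and it equals $K$ if $t=0$. So $p$ clears $(w^t,z)$, viewed as the peer profile of either $i$ or $j$, and by the Price Lemma it is the Groves price there.

Let $t>0$, and consider the profile at which $i$ reports $w^t$ and $j$ reports $v_j$. Both consumers have Groves price $p$, and both receive a type from their common demand set at $p$. By (\ref{budget}), each ranks their two bundles by the subsidies alone, so no-envy gives $\sigma_i(v_j,z)=\sigma_j(w^t,z)$. When both report $w^t$, the same reasoning gives $\sigma_i(w^t,z)=\sigma_j(w^t,z)$. Hence $\sigma_i(v_j,z)=\sigma_i(w^t,z)$. By the Regularity Lemma $\sigma_i$ is continuous, so $\sigma_i(v_j,z)=\sigma_i(p,z)$.

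The peer profile $(p,z)$ still has Groves price $p$, so we may treat the remaining peers in turn. This yields $\sigma_i(v_{-i})=\sigma_i(p,\dots,p)$. By no-envy at the profile where everybody reports $p$, this number does not depend on $i$. Call it $\vs(p)$.\done

\stmt{Proof of Theorem 2} The Market Lemma gives sufficiency and the final statement. For necessity, Theorem~1 shows that costs are substitutable, and it remains to show that the function $\vs$ from the Invariance Lemma is a subsidy surface.

For $x\in\PP^+$, let $f(x)\equiv x_0+\vs(\nm{x})$. Then $f(x+t\one)=f(x)+t$, and a consumer with Groves price $\nm{x}$ pays $x_k-f(x)$ for type $k$. It suffices to show that $x\leq y$ implies $f(x)\leq f(y)$, because $p\leq p'+\delta(p,p')\one$ then gives $\vs(p)\leq\vs(p')+\delta(p,p')$.

Let $x\leq y$ belong to $\PP^+$. As $t$ increases from zero, $(x+t\one)\wedge y$ moves from $x$ to $y$, and by the Price Lemma it stays in $\PP^+$. This path splits into finitely many segments on which $\pi$ is affine, each running from some $z$ to $z'=z+\lambda\one_A$ with $\lambda>0$ and $A\neq\emptyset$. We show that $f(z)\leq f(z')$ for each segment. This is clear if $A=K$, so assume otherwise.

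Let $\bar z$ be the midpoint. Since $\pi$ is affine on the segment, each $q\in Y(\bar z)$ maximizes profit along the whole segment, and $q(A)$ equals $\nu\equiv[\pi(z')-\pi(z)]/\lambda$. Because $\bar z\in\PP^+$, each type occurs in one of these plans, so $1\leq\nu\leq n-1$.

Consider a profile at which $\nu$ {\it high} consumers report $\nm{z'}$ and $n-\nu$ {\it low} consumers report $\nm{z}$. At the price list $z$, the high consumers have demand set $A$ and the low consumers have demand set $K$. Given $k\in K$, choose $q\in Y(\bar z)$ with $q_k>0$. After $k$ is given to one high consumer, at least $\nu-1$ units with types in $A$ remain for the other high consumers. So $\nm{z}$ clears the peer profile of each high consumer. At $z'$, the high consumers have demand set $K$ and the low consumers have demand set $K\setminus A$, so in the same way $\nm{z'}$ clears the peer profile of each low consumer.

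Thus a high consumer receives some $k$ and pays $z_k-f(z)$. A low consumer receives some $l\notin A$ and pays $z'_l-f(z')=z_l-f(z')$. The low consumer has valuation $\nm{z}$ and does not envy the high one, so $f(z')\geq f(z)$.\done

\section*{Appendix C: Proofs for Section 5.2}

\noindent\textsc{Proof of Supply Lemma:}

\step{Part (i).} The first claim is trivial for $k=0$. For $k\neq0$, apply M-convexity to $q$ and $ne_0$. The only candidate for $l$ is $0$, so $q-e_k+e_0$ is feasible. Removing objects thus preserves feasibility, and in particular $c$ is finite.

For the second claim, let $k\neq0$ with $\Sup_k(r')<\infty$, and apply M-convexity to $r'+e_k$ and $r+e_0$. Again $l=0$, so $\C(r'+e_0)+\C(r+e_k)\leq\C(r'+e_k)+\C(r+e_0)$. That is, $\Sup_k(r)\leq\Sup_k(r')$.

\step{Part (ii).} Build $q$ from $ne_0$ by adding its objects one at a time, in any order. By Part~(i), each unit of type $k$ adds a cost between $c_k$ and $\Sup_k(q-e_k)$, which gives both inequalities. If $\mu(q)=0$, then in every order each added cost is at its upper bound, and an order that starts with $k$ shows that $\Sup_k(q-e_k)=c_k$. If $\C(q)=c\cdot q$, then each added cost is at its lower bound, and an order that ends with $k$ shows the same. In either case the bounds coincide, so both equalities hold.

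\step{Part (iii).} Consider the peer profile that defines $p^{r,M}$. Up to a constant independent of $k$, $-G_i(k\mid v_{-i})$ is the minimum, over assignments giving $k$ to $i$, of cost plus $M$ times the number of peers denied their favorite type. This minimum equals $\C(r+e_k)$ for large $M$ if $r+e_k$ is feasible, and it tends to infinity otherwise. So $p^{r,M}$ eventually agrees with $\Sup(r)$ on the finite coordinates of $\Sup(r)$, and it tends to infinity on the others.

Hence, for each $p\in\PP$ and all large $M$, we have $p^{r,M}\leq\Sup(r)$ and $\delta(p,p^{r,M})=\delta(p,\Sup(r))$. It follows that
\[
\vs(p)-\delta(p,\Sup(r))\leq\vs(p^{r,M})\leq\vs^+(r).
\]
This proves (\ref{cone}). Letting $p$ range over the prices in $\PP$ with $p\leq\Sup(r)$ proves the convergence.

\step{Part (iv).} By Part~(iii), $c$ is a Groves price. Given $p\in\PP$ and $k\in K$, choose $q\in Y(p)$ with $q_k>0$. Comparing $q$ with $q-e_k+e_0$ gives $p_k\geq\Sup_k(q-e_k)\geq c_k$.\done

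\stmt{Proof of Theorem 3} By Theorem~2, we may assume that costs are substitutable, and we must show that an endogenous subsidy auction is voluntary if and only if its surface $\vs$ is funded. Recall that
\begin{equation}\label{util}
U_i(v)=\vs(\pg(v_{-i}))+u(v_i,\pg(v_{-i})).
\end{equation}

\par\medskip\noindent[$\Rightarrow$] Let $a$ be feasible with plan $q$, and let each $j$ report $\nm{Me_{a_j}}$. For large $M$, the auction selects $a$. A consumer who receives $k$ has Groves price $p^{q-e_k,M}$, so by the Supply Lemma and its proof, his payment tends to $\Sup_k(q-e_k)-\vs^+(q-e_k)$. The producer surplus therefore tends to $\mu(q)-\sum_{k:\,q_k>0}q_k\vs^+(q-e_k)$, and $[\mathcal F_2]$ follows. For $q=ne_0$, this says that $\vs(c)\leq0$. When everybody reports $c$, each consumer has utility $\vs(c)$, so $\vs(c)\geq0$. This proves $[\mathcal F_1]$.

\par\medskip\noindent[$\Leftarrow$] Since $c$ is the least element of $\PP$ and $\vs$ is monotone, $[\mathcal F_1]$ gives $\vs\geq0$. So (\ref{util}) is non-negative.

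Fix $v$, and let $q$ be the selected plan. Consider a consumer who has Groves price $p$ and receives $k$, and let $r=q-e_k$. Since $p$ is competitive, we have $q\in Y(p)$, so $k$ maximizes $p_l-\C(r+e_l)$ over $l\in K$. Thus $\delta(p,\Sup(r))=p_k-\Sup_k(r)$. By (\ref{cone}), his payment satisfies
\[
p_k-\vs(p)\geq\Sup_k(r)-\vs^+(r).
\]
Summing over the consumers and using $[\mathcal F_2]$ shows that the producer surplus is non-negative.

Finally, the outcome is an equal subsidy equilibrium with some price $p^*$ and some subsidy $s\geq0$. The producer surplus is $\pi(p^*)-ns\geq0$, so $s=\theta\,\pi(p^*)$ for some $\theta\in[0,\frac1n]$.\done

\stmt{Proof of Theorem 4} Let $R_0$ be the set of peer plans with constant returns. It contains $(n-1)e_0$.

\par\medskip\noindent[$\Leftarrow$] Let $\vs$ be funded. For $r'\in R_0$ we have $\mu(r'+e_0)=0$, so $[\mathcal F_2]$ and $\vs\geq0$ give $\vs^+(r')=0$. Each $p\in\PP$ has a plan of the form $r+e_0$ in $Y(p)$, and then $p\leq\Sup(r)$. By hypothesis, $p\leq\Sup(r')$ for some $r'\in R_0$. Hence $\vs(p)=0$.

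\par\medskip\noindent[$\Rightarrow$] Suppose that the condition fails for $r$. For large $M$, the price $p^*\equiv p^{r,M}\in\PP$ satisfies $\delta(p^*,\Sup(r'))>0$ for each $r'\in R_0$. Choose $\varepsilon>0$ that is below each of these numbers and below $\mu(q)/n$ for each $q$ with $\mu(q)>0$. Define
\[
\vs(p)\equiv\max\{0,\ \varepsilon-\delta(p^*,p)\}.
\]
By the triangle inequality, this is a subsidy surface. It takes values in $[0,\varepsilon]$, and $\vs(p^*)=\varepsilon$.

If $r'\in R_0$ and $p\leq\Sup(r')$, then $\delta(p^*,p)\geq\delta(p^*,\Sup(r'))>\varepsilon$. So $\vs^+$ vanishes on $R_0$, which gives $[\mathcal F_1]$. If $\mu(q)=0$ and $q_k>0$, then the Supply Lemma gives $\C(q-e_k+e_0)=c\cdot q-c_k$, so $q-e_k\in R_0$. Thus $[\mathcal F_2]$ holds at such a $q$. If $\mu(q)>0$, then $[\mathcal F_2]$ holds because its left side is at most $n\varepsilon$. So $\vs$ is funded and nonzero.\done

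\section*{Appendix D: Proofs for Sections 5.3 and 5.4}

\noindent\textsc{Proof of Theorem 5:} By (\ref{util}) and Part~(iv) of the Price Lemma, an auction is consumer-optimal if and only if its surface $\vs$ is pointwise maximal among the funded surfaces. For a funded $\vs$, each $\vs^+(r)$ is finite by $[\mathcal F_2]$ at $r+e_0$. Let
\[
\hat\vs(p)\equiv\min_{r\text{ binding for }\vs}\big[\vs^+(r)+\delta(p,\Sup(r))\big].
\]
This is a subsidy surface by the triangle inequality, and $\hat\vs\geq\vs$ by (\ref{cone}). Since $\delta(p,\Sup(r))=0$ when $p\leq\Sup(r)$, we have $\hat\vs^+(r)=\vs^+(r)$ for each binding $r$.

Suppose that $\vs$ is valvular, and let $\eta\geq\vs$ be funded. Then $\eta^+\geq\vs^+$, and the constraints in $[\mathcal F_2]$ that are tight for $\vs$ force $\eta^+(r)=\vs^+(r)$ for each binding $r$. Applying (\ref{cone}) to $\eta$ gives $\eta\leq\hat\vs=\vs$. So $\vs$ is maximal.

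For the converse, let $\vs_\varepsilon\equiv\min\{\hat\vs,\vs+\varepsilon\}$ for $\varepsilon\geq0$. This is a subsidy surface that lies weakly above $\vs$ and satisfies $[\mathcal F_1]$. Each $\vs^+_\varepsilon(r)$ is non-decreasing and $1$-Lipschitz in $\varepsilon$, and it is constant if $r$ is binding for $\vs$. Tight constraints therefore stay tight, and the finitely many slack constraints still hold for small $\varepsilon>0$. If $\vs$ is maximal, then $\vs_\varepsilon=\vs$ for such an $\varepsilon$, and so $\hat\vs=\vs$.

Finally, let $\vs$ be any funded surface. If every $\vs_\varepsilon$ is funded, then so is their increasing limit $\hat\vs$. Each peer plan that is binding for $\vs$ is binding for $\hat\vs$ with the same value, so by (\ref{cone}) $\hat\vs$ is valvular. Otherwise, replace $\vs$ by $\vs_\varepsilon$ for the largest $\varepsilon$ at which this surface is funded. At least one more constraint is now tight, so this replacement can occur only finitely often.\done

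\stmt{Proof of Theorem 6} Each plan is non-negative and sums to $n$, so $\pi(p)-\pi(p')\leq n\,\delta(p,p')$. Hence $\vs$ is a subsidy surface. By the Supply Lemma $\pi(c)=0$, which gives $[\mathcal F_1]$.

Let $q$ be a plan with $q_k>0$ and $q_l>0$. We claim that $\Sup_l(q-e_k)\leq\Sup_l(q-e_l)+\Delta$. This is trivial if $l\in\{0,k\}$. Otherwise, let $r=q-e_k-e_l+e_0$. Then the hypothesis and the Supply Lemma give $\Sup_l(q-e_k)\leq\Sup_l(r)+\Delta\leq\Sup_l(q-e_l)+\Delta$.

At the profiles used in the proof of Theorem~3, the plan $q$ is selected and $p=\Sup(q-e_k)$ is a Groves price. So $q\in Y(p)$, and the claim gives
\[
\pi(p)=\sum_lq_l\,\Sup_l(q-e_k)-\C(q)\leq\mu(q)+n\Delta.
\]
Since $\mu(q)\geq0$, it follows that $\vs^+(q-e_k)=\vs(p)\leq\mu(q)/n$. This proves $[\mathcal F_2]$. In the notation of the Market Lemma, the producer surplus at any profile is
\[
\pi(y)\leq\pi(x^i)=\pi(p^i)-n\,\vs(p^i)\leq n\Delta.
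\]

For the converse, identify a price with its coordinate $1$, and let $\vs$ be any funded surface. Put $p=n\Delta/2$ and $p'=p+\Delta$. The plan with $n/2$ objects maximizes profit at both prices, so $\pi(p')=\pi(p)+n\Delta/2$. For this plan, $[\mathcal F_2]$ reads $\frac n2[\vs(p)+\vs(p')]\leq\pi(p)$. Therefore
\[
[\pi(p)-n\,\vs(p)]+[\pi(p')-n\,\vs(p')]\geq n\Delta/2.
\]
The two brackets are the producer surpluses when everybody reports $p$ and when everybody reports $p'$. One of them is at least $n\Delta/4$.\done

\stmt{Proof of Theorem 7} Suppose that a mechanism has all four properties. Restrict it to the stated valuations, which form two rays from zero. Holmstr\"om's theorem, applied along each ray, gives
\[
U_i(v)=\TS^*(v)-\TS^*(0,v_{-i})+\sigma_i(v_{-i}),\qquad\text{where }\sigma_i(v_{-i})\equiv U_i(0,v_{-i})\geq0.
\]
At a profile with at most one nonzero valuation, the producer surplus is $\TS^*(v)-\sum_iU_i(v)=-\sum_i\sigma_i(v_{-i})$. So $\sigma_i$ vanishes whenever at most one peer has a nonzero valuation.

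Let $z\geq2$ be the largest number of objects that can be produced, let $B$ be the largest finite cost, and let $M>2B$. Let consumer~$1$ report $M$ per object, let consumer~$2$ report $2M$ for any nonempty package, and let the others report zero. Efficiency gives one object to consumer~$2$ and $z-1\geq1$ objects to consumer~$1$, and neither receives a subsidy. Hence
\[
U_1(v)\geq(z+1)M-B-2M,\qquad U_2(v)\leq(z+1)M-(zM-B)=M+B.
\]
By the first inequality, consumer~$1$ pays at most $B$. Consumer~$2$ therefore values that bundle at no less than $2M-B>M+B$, which contradicts no-envy.\done

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Baldwin, E. and P. Klemperer (2019). Understanding preferences: ``demand types,'' and the existence of equilibrium with indivisibilities. {\it Econometrica} 87.

Bando, K., K. Imamura, and T. Kazumura (2025). Strategy-proofness and competitive equilibrium with transferable utility: gross substitutes revisited. Working paper.

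Bikhchandani, S. and D. Mishra (2026). Strategy-proof and efficient job matching with participation constraints. arXiv:2605.01715.

Cohen, E., M. Feldman, A. Fiat, H. Kaplan, and S. Olonetsky (2010). Truth and envy in capacitated allocation games. arXiv:1003.5326.

Fujishige, S. (2005). {\it Submodular Functions and Optimization}, second edition. Elsevier.

Gul, F. and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes. {\it Journal of Economic Theory} 87.

Holmstr\"om, B. (1979). Groves' scheme on restricted domains. {\it Econometrica} 47.

Kazumura, T., D. Mishra, and S. Serizawa (2026). Equity in auction design with unit-demand agents and non-quasilinear preferences. arXiv:2602.16211.

Kelso, A. and V. Crawford (1982). Job matching, coalition formation, and gross substitutes. {\it Econometrica} 50.

Leonard, H. (1983). Elicitation of honest preferences for the assignment of individuals to positions. {\it Journal of Political Economy} 91.

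Mackenzie, A. and C. Trudeau (2023). On Groves mechanisms for costly inclusion. {\it Theoretical Economics} 18.

Mackenzie, A. and C. Trudeau (2026). Endogenous shareholding auctions. arXiv:2607.02457.

McShane, E. (1934). Extension of range of functions. {\it Bulletin of the American Mathematical Society} 40.

Murota, K. (2003). {\it Discrete Convex Analysis}. SIAM.

Ohseto, S. (2006). Characterizations of strategy-proof and fair mechanisms for allocating indivisible goods. {\it Economic Theory} 29.

P\'apai, S. (2003). Groves sealed bid auctions of heterogeneous objects with fair prices. {\it Social Choice and Welfare} 20.

Sun, N. and Z. Yang (2003). A general strategy proof fair allocation mechanism. {\it Economics Letters} 81.

Svensson, L.-G. (2004). Strategy-proof and fair wages. Working Paper 2004:8, Lund University.

Svensson, L.-G. (2009). Coalitional strategy-proofness and fairness. {\it Economic Theory} 40.

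Tierney, R. (2019). The problem of multiple commons: a market design approach. {\it Games and Economic Behavior} 114.

\endgroup
\end{document}
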